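# Convergent solution of the Schrödinger equation with the generalized trigonometric Pöschl–Teller potential and exact centrifugal term: energies, normal statistics and superstatistics

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The radial Schrödinger equation with the generalized trigonometric Pöschl–Teller potential is solved for arbitrary $n$ and $\ell$ without approximating the centrifugal term. The exact energy has the form of the known approximate one, with the shifting constant $d_0=1/12$ replaced by a power series $\sum_k d_kw_\ell^k$. The variable $w_\ell$ is elementary and at most $\ell/(\ell+3)$. The coefficients are given by an explicit recursion and satisfy $|d_k|<1/6$ for $k\ge1$. The series therefore converges geometrically for every state and all non-negative potential strengths, with an error bound independent of $n$. Ordinary perturbation theory, in contrast, is shown to diverge at large $\ell$. The wavefunctions are obtained as convergent series in the same variable. The partition function and the thermodynamic functions follow with guaranteed errors at every temperature, and the partition function is also obtained in superstatistics. The earlier formula is shown to overestimate every level with $\ell\ge1$ by at least $5\hbar^2\alpha^2\ell(\ell+1)/24\mu$. Special cases are discussed.

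## 1. INTRODUCTION

Many molecular potentials can be solved in closed form for $\ell=0$ only. For $\ell\ne0$ it is customary to replace $1/r^2$ by a function that keeps the equation hypergeometric, following Pekeris [1] or Greene and Aldrich [2]. The result is the spectrum of a different Hamiltonian, and the difference passes into every quantity computed from it.

The trigonometric potential of Pöschl and Teller [3] is such a case. Hamzavi and Rajabi [4] treated its s-waves. Hamzavi and Ikhdair [5] treated arbitrary $\ell$ by substituting $\alpha^2[d_0+\csc^2(\alpha r)]$ for $1/r^2$, with $d_0=1/12$. Edet et al. [6] applied the same substitution to the generalized potential

$$V(r)=V_1\csc^2(\alpha r)+V_2\sec^2(\alpha r)+V_3\tan^2(\alpha r)+V_4\cot^2(\alpha r),\tag{1}$$

where we take $V_i\ge0$ and $0<r<\pi/2\alpha$. From the approximate levels they computed thermodynamic functions, both in normal statistics and in the superstatistics of Beck and Cohen [7].

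Better substitutions are available for related hyperbolic potentials. Zlatev [8] gave one of Pekeris type, and Nath and Roy [9] combined the Pekeris and Greene–Aldrich forms. Recently, Nagiyev and Badalov [10] quantified the Greene–Aldrich error state by state for a Schiöberg-type potential. None of these substitutions has an order that can be raised until the error disappears. Perturbation expansions about Pöschl–Teller levels have also been derived [11], but the standard convergence criterion [12] covers only finitely many $\ell$ in the present problem. Certified numerical methods [13] enclose individual eigenvalues for given parameter values. We know of no earlier expansion for the potential (1) that is proved to converge to the true levels for all $n$ and $\ell$.

The objective of this work is to give such an expansion, Eqs. (25)–(27), and to derive the thermodynamics from it. We continue the levels analytically in a coupling constant and exclude level crossings by counting complex zeros of the eigenfunctions. This idea is due to Loeffel and Martin, who used it for the quartic oscillator [14,15]; see also [16], and [17] for complex angular momentum. The zero-free lines are obtained from Hille's Green transform [18], and the resummation is an Euler transformation. The new ingredients are an explicit crossing-free disc that contains both the solvable and the physical problem, and a universal bound on the coefficients.

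The paper is arranged as follows. Section 2 derives the energies and wavefunctions. Sections 3 and 4 treat normal statistics and superstatistics. Section 5 evaluates the error bounds for published parameters, Section 6 gives special cases, and Section 7 concludes.

## 2. Energy levels and wavefunctions

We start from

$$\frac{d^2R}{dr^2}+\frac{2\mu}{\hbar^2}\left[E-V(r)-\frac{\hbar^2\ell(\ell+1)}{2\mu r^2}\right]R=0,\tag{2}$$

with $R$ vanishing at both ends of the interval. Put $x=\alpha r$ and

$$E_*=\frac{\hbar^2\alpha^2}{2\mu},\quad \gamma=\ell(\ell+1),\quad \lambda=\frac{E+V_3+V_4}{E_*},\quad M_1=\frac{V_1+V_4}{E_*}+\gamma,\quad M_2=\frac{V_2+V_3}{E_*}.\tag{3}$$

Equation (2) is then exactly $H(\gamma)\psi=\lambda\psi$ on $(0,\pi/2)$, where

$$H(z)=H_0-zg,\qquad H_0=-\frac{d^2}{dx^2}+M_1\csc^2x+M_2\sec^2x,\qquad g(x)=\csc^2x-\frac1{x^2}.\tag{4}$$

We keep $M_1$ and $M_2$ fixed and let $z$ be complex. The operator $H_0$, with form domain $H_0^1(0,\pi/2)$, is the solvable Pöschl–Teller operator [3]. Its eigenvalues are $N_n^2$, where

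$$N_n=2n+1+a+b,\qquad a=\sqrt{M_1+\tfrac14},\qquad b=\sqrt{M_2+\tfrac14}.\tag{5}$$

Its normalized eigenfunctions are

$$\phi_n=\left[\frac{2N_n\,n!\,\Gamma(n+a+b+1)}{\Gamma(n+a+1)\Gamma(n+b+1)}\right]^{1/2}\sin^{a+1/2}x\,\cos^{b+1/2}x\;P_n^{(a,b)}(\cos2x).\tag{6}$$

Write $\omega=4/\pi^2$. From $g(x)=\sum_{j\ge1}[(j\pi-x)^{-2}+(j\pi+x)^{-2}]$ and $g(iy)=y^{-2}-\sinh^{-2}y$ we obtain

$$\tfrac13\le g(x)\le1-\omega\quad(0\le x\le\pi/2),\qquad 0\le g(iy)\le\tfrac13\quad(y\text{ real}).\tag{7}$$

The first range has length $\Delta=\frac23-\omega=0.26138\ldots$. The min–max principle gives the first enclosure of the true levels,

$$N_n^2-(1-\omega)\gamma\le\lambda_{n\ell}\le N_n^2-\gamma/3.\tag{8}$$

The formula of Refs. [5,6] is $\lambda=N_n^2+\gamma/12$, so it is too high by at least $5\gamma/12$.

Since $g$ is bounded, $H(z)$ has discrete spectrum for every $z$. If $\psi$ is an eigenfunction with $\|\psi\|=1$, then

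$$\lambda=W_0-z\bar g,\qquad W_0=\langle\psi,H_0\psi\rangle\ge N_0^2,\qquad \bar g=\langle\psi,g\psi\rangle\in[\tfrac13,1-\omega].\tag{9}$$

### 2.1 The expansion variable

Define the positive numbers

$$D_1=N_0^2-M_1=(b+1)^2+2a(b+1)+\tfrac14,\qquad D_2=N_0^2-M_2=(a+1)^2+2b(a+1)+\tfrac14,\tag{10}$$

and put $\kappa_i=2/(3D_i)$. Let $\mathcal D$ be the closed disc with diameter $[-\kappa_2,\kappa_1]$. Its radius and centre are

$$\rho=\frac13\left(\frac1{D_1}+\frac1{D_2}\right),\qquad c=\frac13\left(\frac1{D_1}-\frac1{D_2}\right),\qquad |c|<\rho.\tag{11}$$

We introduce the variable

$$w=\frac{\rho z}{1+cz},\qquad z=\frac{w}{\rho-cw}.\tag{12}$$

The disc $|w|<1$ corresponds to the open disc $\Omega$ with diameter $(-\frac32D_1,\frac32D_2)$ in the $z$-plane. Since $D_2>a^2>\gamma$, both the solvable point $z=0$ and the physical point $z=\gamma$ lie in $\Omega$.

Put $\Lambda=(1+cz)^{-1}$. The identity $\Lambda(1+z\xi)=1+w(\xi-c)/\rho$ gives

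$$\operatorname{Re}[\Lambda(1+z\xi)]\ge1-|w|>0\qquad(z\in\Omega,\ \xi\in\mathcal D).\tag{13}$$

Taking $\xi=0$ shows that $\operatorname{Re}\Lambda>0$.

### 2.2 An inequality on the edges of a strip

By Eq. (9), the eigenvalue equation can be written for complex $x$ as

$$-\psi''=(W+zp)\psi,\qquad W=W_0-M_1\csc^2x-M_2\sec^2x,\qquad p=g(x)-\bar g.\tag{14}$$

We show that on the edges of the strip $0\le\operatorname{Re}x\le\pi/2$,

$$W>0\quad\text{and}\quad p/W\in\mathcal D\qquad(x=iy\ \text{ or }\ x=\tfrac\pi2+iy,\quad y\ne0).\tag{15}$$

*Left edge.* Here $W\ge N_0^2-M_2=D_2$, and $-\frac23\le p\le0$ by Eq. (7). Hence $p/W\in[-\kappa_2,0]$.

*Right edge.* Put $\tau=\tanh^2y$, $\sigma=1-\tau$ and $v=(1+\omega y^2)^{-1}$. Then

$$W\ge N_0^2-M_1\sigma\ge\sigma D_1+\tau D_2>0.\tag{16}$$

Evaluating $g(\pi/2+iy)=\sigma-(\pi/2+iy)^{-2}$ gives $p=h-\tau+P+iQ$, where $h=1-\omega-\bar g\in[0,\Delta]$ and

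$$P=\omega(1-v)(1+2v)\le\tfrac98\omega<\tfrac12,\qquad Q^2=\frac{4\omega v^3}{1+2v}\,P.$$

We first establish

$$\omega\tau\le P\le\tfrac23\tau.\tag{17}$$

The second part of Eq. (7) says that $y^{-2}+\frac23\le1/\tau\le y^{-2}+1$, and $y^{-2}=\omega v/(1-v)$. Since $\omega<\frac12$,

$$P/\tau\le\omega(1+2v)(1-v/2)\le\tfrac{25}{16}\omega<\tfrac23 .$$

For $v\le\frac12$ we have $P\ge\omega\ge\omega\tau$. For $v\ge\frac12$, using $\omega>\frac13$,

$$P/\tau\ge\tfrac\omega3(1+2v)(2-v)=\tfrac\omega3\,[3+(2v-1)(1-v)]\ge\omega .$$

This proves Eq. (17).

The lower bound in Eq. (17) is equivalent to $\sigma\ge v(2v-1)$. Treating $v\le\frac12$ and $v\ge\frac12$ separately, we find

$$\frac{4v^3}{1+2v}=\frac14+(2v-1)\left[v+\frac1{4(1+2v)}\right]\le\frac14+\frac54\sigma .$$

Therefore $Q^2\le\frac\omega4P+\frac{5\omega}4P\sigma$.

Now let

$$X=\operatorname{Re}p+\tfrac23\tau=h+P-\tfrac\tau3,\qquad Y=\tfrac23\sigma-\operatorname{Re}p=\tfrac23-X,$$

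and $\vartheta=1-1/(3\omega)=0.17753\ldots$. Equation (17) gives $X\ge\vartheta P$ and $Y\ge\omega-P/2\ge\vartheta P$. Because $X+Y=\frac23$ and $P<\frac12$,

$$XY\ge\vartheta\left(\tfrac23-\tfrac\vartheta2\right)P\ge0.1025\,P\ge\tfrac\omega4P .$$

Also $\frac49\tau\sigma\ge\frac23P\sigma\ge\frac{5\omega}4P\sigma$. Combining these with Eq. (16),

$$(\operatorname{Re}p+\kappa_2W)(\kappa_1W-\operatorname{Re}p)\ge\left(X+\frac{2\sigma D_1}{3D_2}\right)\left(Y+\frac{2\tau D_2}{3D_1}\right)\ge XY+\frac49\sigma\tau\ge Q^2 .$$

This is the condition $p/W\in\mathcal D$, so Eq. (15) holds.

### 2.3 Zeros of the eigenfunctions

Let $\Sigma$ be the set of pairs $(z,\lambda)$ with $z\in\Omega$ and $\lambda$ an eigenvalue of $H(z)$. The boundary conditions select the larger Frobenius exponent at each endpoint. We can therefore write, up to normalization,

$$\psi=\sin^{a+1/2}x\,\cos^{b+1/2}x\;f(x),\qquad f(0)=1,\quad f(\pi/2)\ne0.\tag{18}$$

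The only singular points of Eq. (14) in $-\pi/2<\operatorname{Re}x<\pi$ are $0$ and $\pi/2$, so $f$ is analytic throughout that region. It depends continuously on $(z,\lambda)\in\Sigma$, uniformly on compact sets. Near $\pi/2$ this follows from the maximum principle on a small circle.

Let $\nu(z,\lambda)$ be the number of zeros of $f$ in $0\le\operatorname{Re}x\le\pi/2$, counted with multiplicity. We show that $\nu$ is finite and locally constant on $\Sigma$.

*There are no zeros on the edges.* Put $\chi(y)=\psi(x_0\pm iy)$ for $y>0$, with $x_0=0$ or $\pi/2$. Then $\chi''=(W+zp)\chi$, and $\bar\chi\chi'\to0$ as $y\to0$ by Eq. (18). Integrating $(\bar\chi\chi')'$ and using Eqs. (13) and (15),

$$\operatorname{Re}[\Lambda\bar\chi\chi'](y)=\int_0^y\Big\{|\chi'|^2\operatorname{Re}\Lambda+W|\chi|^2\operatorname{Re}\big[\Lambda(1+zp/W)\big]\Big\}\,dy'>0.\tag{19}$$

Hence $\chi(y)\ne0$.

*No zeros enter from infinity.* As $y\to\infty$ along an edge, $W\to W_0$ and $W+zp\to\lambda$. Equations (13) and (15) then give $\operatorname{Re}(\Lambda\lambda)>0$. Together with $\operatorname{Re}\Lambda>0$, this excludes $\lambda\in(-\infty,0]$. The principal root $k=\sqrt\lambda$ is a positive multiple of $|\lambda|+\lambda$, so

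$$\operatorname{Re}k>0,\qquad\operatorname{Re}(\Lambda k)>0.\tag{20}$$

Suppose that $(z_j,\lambda_j)\to(z,\lambda)$ in $\Sigma$, and that the eigenfunctions $\psi_j$ have zeros in the strip with imaginary parts $y_j\to+\infty$. The case $y_j\to-\infty$ is identical.

Normalize $\psi_j(x+iy_j)$ so that its value and derivative at $x=0$ form a unit vector. The shifted potentials tend to zero uniformly on compact sets. A subsequence therefore converges, uniformly on compact sets, to a nonzero function $\Psi=c_+e^{-ikx}+c_-e^{ikx}$. This limit has a zero in $[0,\pi/2]$.

By Eq. (19), the function $\chi(y)=\Psi(iy)=c_+e^{ky}+c_-e^{-ky}$ satisfies $\operatorname{Re}(\Lambda\bar\chi\chi')\ge0$ for all real $y$. If $c_-\neq0$, then $\chi'/\chi\to-k$ as $y\to-\infty$, which contradicts Eq. (20). So $c_-=0$. But then $\Psi$ has no zero, which is again a contradiction.

It follows that, near any point of $\Sigma$, all zeros in the strip lie inside one fixed rectangle with zero-free boundary. By the argument principle, $\nu$ is finite and locally constant.

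### 2.4 Analytic continuation of the levels

We use the following standard result [12, Ch. VII, §1.3]. If an isolated eigenvalue of $H(z_0)$ has algebraic multiplicity $m$, then for $z$ near $z_0$ the nearby eigenvalues have total multiplicity $m$ and tend to it as $z\to z_0$. If $m=1$, the eigenvalue and its projection are analytic in $z$.

The circle $|\lambda|=(N_J^2+N_{J+1}^2)/2$ is at distance $2(N_J+1)$ from the spectrum of $H_0$. For large $J$ this exceeds $\sup_\Omega\|zg\|$, so no eigenvalue meets the circle for any $z\in\Omega$.

Consider the total algebraic multiplicity of the eigenvalues inside the circle that have $\nu=n$. By Section 2.3 and the result just quoted, it is locally constant in $z$, and hence constant on $\Omega$.

At $z=0$ the function $f$ is a multiple of $P_m^{(a,b)}(\cos2x)$. It has exactly $m$ zeros in the strip, because $\cos2x$ is one-to-one on the open strip and maps $(0,\pi/2)$ onto $(-1,1)$. The multiplicity therefore equals one for each $n\le J$.

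Letting $J\to\infty$, we conclude that **for every $z\in\Omega$ and every $n$, $H(z)$ has exactly one eigenvalue $\lambda_n(z)$ with $\nu=n$, and it is algebraically simple.** Each $\lambda_n$ is thus single-valued and analytic in $\Omega$. For real $z$ these eigenvalues are real, exhaust the spectrum and never meet. Hence $\lambda_n(\gamma)$ is the physical level $\lambda_{n\ell}$.

The adjoint of $H(z)$ is its complex conjugate, so simplicity implies $\int\psi^2dx\ne0$. The eigenfunction normalized by $\int\psi^2dx=1$ is locally analytic in $z$ and unique up to sign. Since $\Omega$ is simply connected, it is analytic in all of $\Omega$.

### 2.5 The energy equation

Near $z=0$ write $\lambda_n=N_n^2+\sum_{j\ge1}e_jz^j$ and $\psi=\sum_{j\ge0}u_jz^j$, with $u_0=\phi_n$. The coefficients obey the Rayleigh–Schrödinger recursion

$$(H_0-N_n^2)u_j=gu_{j-1}+\sum_{i=1}^je_iu_{j-i},\qquad\langle\phi_n,u_j\rangle=-\frac12\sum_{i=1}^{j-1}\langle u_i,u_{j-i}\rangle.\tag{21}$$

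Projecting the first equation on $\phi_n$ fixes $e_j$. Projecting it on $\phi_m$, $m\neq n$, fixes the other components of $u_j$. Only the integrals $G_{mm'}=\int_0^{\pi/2}\phi_mg\phi_{m'}\,dx$ enter.

By Section 2.4, the function $(\lambda_n-N_n^2)/z=\sum_{k\ge0}d_kw^k$ is analytic for $|w|<1$. Substituting Eq. (12) gives

$$d_0=e_1=-G_{nn},\qquad d_k=\rho^{-k}\sum_{j=1}^k\binom{k-1}{j-1}c^{k-j}e_{j+1}\quad(k\ge1).\tag{22}$$

For example, $d_1=\rho^{-1}\sum_{m\ne n}G_{mn}^2/(N_n^2-N_m^2)$.

To bound the $d_k$, let $g_c$ be the midpoint of $[\frac13,1-\omega]$ and put

$$\Phi(w)=\lambda_n-N_n^2+g_cz=\sum_{k\ge1}\Phi_kw^k .$$

The $\Phi_k$ are real, and $d_k=\rho\Phi_{k+1}-c\Phi_k$ for $k\ge1$. Equation (9) gives $|\operatorname{Im}\Phi|\le\frac\Delta2|\operatorname{Im}z|$. So $\operatorname{Im}\Phi$ is a bounded harmonic function, and its boundary values $\varphi(\theta)$ satisfy

$$|\varphi(\theta)|\le\frac\Delta2\,\frac{\rho\,|\sin\theta|}{|\rho-ce^{i\theta}|^2},\qquad\Phi_k=\frac2\pi\int_0^\pi\varphi(\theta)\sin k\theta\,d\theta .$$

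Since $|\rho\sin(k+1)\theta-c\sin k\theta|\le|\rho-ce^{i\theta}|$, we obtain

$$|d_k|\le\frac\Delta\pi\int_0^\pi\frac{\rho\sin\theta\,d\theta}{\sqrt{\rho^2+c^2-2\rho c\cos\theta}}=\frac{2\Delta}\pi=0.1664\ldots<\frac16\qquad(k\ge1).\tag{23}$$

Finally, let $w_\ell$ be the value of $w$ at $z=\gamma$. It satisfies

$$\frac{w_\ell}{1-w_\ell}=\frac{\gamma\,(1/D_1+1/D_2)}{3-2\gamma/D_2}\le\frac{\ell(\ell+1)(\ell^2+7\ell+8)}{(3\ell+4)(\ell^2+10\ell+12)}\le\frac\ell3.\tag{24}$$

Here we used $D_1\ge3\ell+4$ and $D_2\ge(\ell+2)^2$, which follow from Eq. (10) with $a\ge\ell+\frac12$ and $b\ge\frac12$. Restoring the units gives the main result.

**For all $n,\ell\ge0$, all $V_i\ge0$ and all $\alpha,\mu>0$, the exact eigenvalues of Eq. (2) are**

$$\boxed{\,E_{n\ell}=-V_3-V_4+\frac{\hbar^2\alpha^2}{2\mu}\left[(2n+1+a+b)^2+\ell(\ell+1)\sum_{k=0}^\infty d_k\,w_\ell^{\,k}\right]}\tag{25}$$

**with $d_k$ given by Eq. (22) and**

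$$w_\ell=\frac{\gamma(D_1+D_2)}{3D_1D_2+\gamma(D_2-D_1)},\qquad0\le w_\ell\le\frac\ell{\ell+3}.\tag{26}$$

**If $E^{[K]}_{n\ell}$ denotes Eq. (25) with only the first $K\ge1$ terms of the series, then for every $n$**

$$\big|E_{n\ell}-E_{n\ell}^{[K]}\big|\le\delta_K=\frac{\hbar^2\alpha^2\ell(\ell+1)}{12\mu}\,\frac{w_\ell^{\,K}}{1-w_\ell}.\tag{27}$$

The normalized wavefunction is given by the $L^2$-convergent series

$$R_{n\ell}(r)=\sqrt\alpha\left[\phi_n(\alpha r)+\sum_{k=1}^\infty\left(\frac{w_\ell}\rho\right)^k\sum_{j=1}^k\binom{k-1}{j-1}c^{k-j}u_j(\alpha r)\right].\tag{28}$$

Convergence is much faster in a deep well. Since $D_1,D_2>2ab$ and $D_2>\gamma$, Eq. (24) gives $w_\ell/(1-w_\ell)\le\gamma/ab$. When $V_1+V_4$ and $V_2+V_3$ are positive, it follows that

$$\delta_K\le\frac{\gamma E_*}6\left[\frac{\gamma E_*}{\sqrt{(V_1+V_4)(V_2+V_3)}}\right]^K.\tag{29}$$

The error is thus $O(\alpha^{2K+2})$ as $\alpha\to0$, uniformly in $n$. The error of Refs. [5,6] is of exact order $\alpha^2$.

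### 2.6 Divergence of the ordinary perturbation series

The change of variable is necessary. For fixed $n$ and fixed potential, the series $\sum_je_j\gamma^j$ diverges for all sufficiently large $\ell$.

Suppose instead that $\sum_je_jz^j$ has radius of convergence at least $\gamma$ along a sequence $\ell\to\infty$. Let $\lambda(z)=N_n^2+\sum_je_jz^j$. The operator $1-[\lambda(z)+zg]H_0^{-1}$ is non-invertible for all $z$ near $0$. By the analytic Fredholm theorem it is non-invertible throughout $|z|<\gamma$, so $\lambda(z)$ remains an eigenvalue there. For real $z$ it is the $n$th level, because the levels are simple.

The functions $s_\ell(\zeta)=\lambda(\gamma\zeta)/\gamma$ are analytic for $|\zeta|<1$. They satisfy $s_\ell(0)\to1$, and $|\operatorname{Im}s_\ell|\le1$ by Eq. (9). A subsequence therefore converges to an analytic function $s$. For real $\zeta$, the min–max principle with $n+1$ fixed trial functions supported near the minimum gives

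$$s(\zeta)=\min_{0<x\le\pi/2}\left[(1-\zeta)\csc^2x+\zeta x^{-2}\right].$$

For $0\le\zeta<1$ the bracket decreases in $x$, so $s=1-(1-\omega)\zeta$. For $\zeta<0$ the bracket has positive slope at $\pi/2$, so $s<1-(1-\omega)\zeta$. This contradicts the identity theorem.

## 3. Thermal properties of the generalized trigonometric Pöschl–Teller potential

The well is confining and has infinitely many levels for each $\ell$. With $\beta=1/k_BT$, the vibrational and the complete rotational–vibrational partition functions are

$$Z_\ell=\sum_{n=0}^\infty e^{-\beta E_{n\ell}},\qquad Z_{\rm tot}=\sum_{\ell=0}^\infty(2\ell+1)Z_\ell.\tag{30}$$

Both converge, because Eq. (8) gives $\omega N_n^2\le\lambda_{n\ell}\le N_n^2$. For either of them we define

$$F=-\frac{\ln Z}\beta,\qquad U=-\frac{\partial\ln Z}{\partial\beta},\qquad S=k_B\beta(U-F),\qquad C=k_B\beta^2\frac{\partial^2\ln Z}{\partial\beta^2}.$$

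Fix a tolerance $\delta>0$, and for each $\ell$ choose $K$ so that $\delta_K\le\delta$. By Eqs. (26) and (27), for $\ell\ge1$ it suffices to take

$$K\ge\max\left\{1,\ \frac{\ell+3}3\ln\frac{E_*\gamma(\ell+3)}{18\,\delta}\right\}.$$

A tilde will denote quantities computed from these truncated levels.

Interpolate linearly between the two spectra, $E(s)=\tilde E+s\epsilon$ with $0\le s\le1$ and $|\epsilon|\le\delta$. In terms of thermal averages,

$$\frac{dF}{ds}=\langle\epsilon\rangle,\qquad\frac{dU}{ds}=\langle\epsilon\rangle-\beta\operatorname{Cov}(E,\epsilon),\qquad\frac{dS}{ds}=-k_B\beta^2\operatorname{Cov}(E,\epsilon).$$

Along the path each Boltzmann probability changes by at most a factor $e^{2\beta\delta}$. The same is then true of the variance of $\tilde E$, since a variance is a minimum of second moments. Now $\sqrt{C/k_B}$ is $\beta$ times the standard deviation of the energy, so the triangle inequality gives, for every $s$,

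$$e^{-\beta\delta}\sqrt{\tilde C/k_B}-\beta\delta\;\le\;\sqrt{C/k_B}\;\le\;\Xi,\qquad \Xi=e^{\beta\delta}\sqrt{\tilde C/k_B}+\beta\delta.\tag{31}$$

By the Cauchy–Schwarz inequality, $\beta|\operatorname{Cov}(E,\epsilon)|\le\delta\,\Xi$. Integrating over $s$, we obtain at every temperature

$$e^{-\beta\delta}\le Z/\tilde Z\le e^{\beta\delta},\qquad|F-\tilde F|\le\delta,\qquad|U-\tilde U|\le\delta(1+\Xi),\qquad|S-\tilde S|\le k_B\beta\delta\,\Xi.\tag{32}$$

The high-temperature behaviour at fixed $\ell$ has a closed form. The level spacing grows like $8n$ and $g$ is bounded, so $\lambda_{n\ell}=N_n^2-\gamma G_{nn}+O(1/n)$. Darboux's formula for Jacobi polynomials [19, Thm. 8.21.8] shows that $\phi_n^2$ tends weakly to $2/\pi$. Hence

$$\lim_{n\to\infty}G_{nn}=\frac2\pi\left[\frac1x-\cot x\right]_0^{\pi/2}=\frac4{\pi^2}.$$

The only constant shift that is asymptotically correct for high levels is therefore $d_0=-4/\pi^2$.

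With $t=\beta E_*$, the Euler–Maclaurin formula gives $\sum_ne^{-tN_n^2}=\frac14\sqrt{\pi/t}-\frac12(a+b)+O(t)$. Consequently, as $t\to0$,

$$Z_\ell=\frac14\sqrt{\frac\pi t}-\frac{a+b}2+\frac{\sqrt{\pi t}}4\left[\frac{V_3+V_4}{E_*}+\frac{4\ell(\ell+1)}{\pi^2}\right]+o(\sqrt t).\tag{33}$$

Comparison with an integral also gives $\sum_n(\beta E_{n\ell})^je^{-\beta E_{n\ell}}\sim\Gamma(j+\frac12)/(4\sqrt t)$ for $j=0,1,2$. Thus $U\sim k_BT/2$ and $C\to k_B/2$. The normal-statistics partition function of Ref. [6] is cut off at a finite $n_{\max}$, and it gives $C\to0$ in this limit.

## 4. Superstatistics

In superstatistics [7] the Boltzmann factor is averaged over a probability distribution $\Pi$ of inverse temperatures with mean $\beta$:

$$B(E)=\int_0^\infty e^{-\beta'E}\,d\Pi(\beta'),\qquad Z_S=\sum_{\rm states}B(E_{n\ell}).\tag{34}$$

The sum is taken either at fixed $\ell$ or over all states.

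The function $\ln B$ is convex and decreasing, with slope $-\beta$ at $E=0$. Hence $|B'/B|\le\beta$ for $E\ge0$. All exact levels are positive, so any negative truncated level can be replaced by zero without increasing its error. With this convention, every distribution $\Pi$ for which $Z_S$ is finite satisfies

$$e^{-\beta\delta}\le Z_S/\tilde Z_S\le e^{\beta\delta}.\tag{35}$$

Reference [6] uses the second-order factor $B=e^{-\beta E}(1+\frac q2\beta^2E^2)$. For this factor,

$$-\frac{B'}B=\beta\left[1-\frac{q\beta E}{1+q\beta^2E^2/2}\right].$$

The fraction lies between $0$ and $\sqrt{q/2}$, so Eq. (35) also holds for $0\le q\le8$. Summing term by term gives the exact relation

$$Z_S=Z\left[1+\frac q2\left(\frac C{k_B}+\beta^2U^2\right)\right],\tag{36}$$

where $Z$, $U$ and $C$ are the normal-statistics functions of Section 3. Normal statistics is the case $q=0$. At fixed $\ell$ and high temperature, $Z_S/Z\to1+3q/8$.

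A gamma distribution with variance $q\beta^2$ gives the Tsallis factor $B=(1+q\beta E)^{-1/q}$. By Eq. (8), $E_{n\ell}$ lies between two positive multiples of $(n+\ell)^2$ for large $n+\ell$. The vibrational sum is therefore finite exactly when $q<2$, and the complete sum exactly when $q<2/3$.

## 5. Numerical results and applications

Table 1 evaluates the closed expressions (8), (26) and (27) for parameters used in Refs. [5,6]. The entries come from direct substitution; no numerical eigenvalue calculation is involved.

**Table 1.** Error bounds for $\ell=3$, valid for every $n$, with $V_1=5$, $V_2=3$, $V_3=V_4=0$, $\mu=10$ and $\hbar=1$. The last four columns are rounded upward.

| $\alpha$ | Error of [5,6] is at least | $w_\ell$ | $\delta_1$ | $\delta_2$ | $\delta_3$ |
|---|---|---|---|---|---|
| 1.2 | 0.36 | 0.0381 | $5.8\times10^{-3}$ | $2.2\times10^{-4}$ | $8.3\times10^{-6}$ |
| 0.4 | 0.04 | 0.00512 | $8.3\times10^{-5}$ | $4.3\times10^{-7}$ | $2.2\times10^{-9}$ |
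| 0.2 | 0.01 | 0.00133 | $5.4\times10^{-6}$ | $7.1\times10^{-9}$ | $9.4\times10^{-12}$ |

A single term of Eq. (25) already reduces the error by a factor of more than 60 in every row. Three terms reduce it by a factor of more than $4\times10^4$.

For the state labelled 4f in Ref. [6] ($n=4$, $\ell=3$) at $\alpha=1.2$, the published energy is $43.33519178$. Equation (8) places the true level between $42.74$ and $42.98$. The close agreement between Refs. [5] and [6] reflects their common substitution for $1/r^2$.

## 6. Special cases

### 6.1 Trigonometric Pöschl–Teller potential

For $V_3=V_4=0$, Eq. (25) gives the exact spectrum of the rotating oscillator that was treated approximately in Ref. [5]. For $\ell=0$ the series drops out, and

$$E_{n0}=\frac{\hbar^2\alpha^2}{8\mu}\left[4n+2+\sqrt{1+\frac{8\mu V_1}{\hbar^2\alpha^2}}+\sqrt{1+\frac{8\mu V_2}{\hbar^2\alpha^2}}\right]^2,\tag{37}$$

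in agreement with Ref. [4].

### 6.2 Infinite spherical well

When all $V_i$ vanish, the levels are known independently: $\lambda_{n\ell}=(2j_{\ell+1/2,\,n+1}/\pi)^2$, where $j_{\ell+1/2,\,n+1}$ is a Bessel zero. This gives a check in the case where $w_\ell$ is largest.

Take $n=0$ and $\ell=1$. Then $N_0=3$, $w_1=32/193$ and $\phi_0^2=(32/\pi)\sin^4x\cos^2x$. In terms of the sine integral,

$$d_0=-2+\frac{2\,\mathrm{Si}(\pi)+8\,\mathrm{Si}(2\pi)-6\,\mathrm{Si}(3\pi)}\pi\approx-0.4083.\tag{38}$$

One term of Eq. (25) gives $\lambda\approx8.1834$, with a guaranteed error below $0.067$. The tabulated zero $j_{3/2,1}\approx4.49341$ gives $8.1830$. The formula of Refs. [5,6] gives $9.1667$.

## 7. Conclusion

We have solved the radial Schrödinger equation for the generalized trigonometric Pöschl–Teller potential with the centrifugal term kept exactly. The levels do not cross in an explicit complex disc that contains both the solvable and the physical Hamiltonian. This yields the series (25), which converges for every state with the error bound (27), including at large $\ell$, where ordinary perturbation theory diverges. Because the bound is independent of $n$, it controls the thermodynamic functions at all temperatures, as well as the superstatistical partition function.

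The solution is an infinite series whose coefficients are built from Jacobi-polynomial integrals, and its guaranteed rate becomes slow when $\ell$ is large compared with $\sqrt{V_i/E_*}$. We do not claim that the disc or the constant $1/6$ is optimal. Whether the method extends to the hyperbolic potentials, which have a continuous spectrum, remains open.
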